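\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.6cm]{geometry}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem,style=remark]{remark}
\newtheorem{open}{Open Problem}

\newcommand{\NP}{{\sf NP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\sc #1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\title{Modularity and the Map Equation Are Hard\\ for Planar Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modularity and the map equation are the objective functions of the Louvain, Leiden and Infomap algorithms for community detection. Maximizing modularity has been known to be \NP-hard since 2006, but its complexity was open for planar graphs and for cubic graphs. For the map equation, no hardness proof appears to have been known for any class of graphs. We prove that both problems are \NP-complete for $3$-connected planar cubic graphs, and for $d$-regular graphs for every $d\geq 3$. For modularity this holds at every fixed resolution. We also prove that minimizing the hierarchical map equation is strongly \NP-hard, and that maximizing modularity with two parts is \NP-complete for $d$-regular graphs for every $d\geq 3$, which was known only for $d\geq 9$. As a consequence, we obtain complete complexity classifications of modularity and the two-level map equation for $\cH$-minor-free graphs, for $\cH$-topological-minor-free graphs and, when $\cH$ is finite, for $\cH$-subgraph-free graphs.
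\end{abstract}

\section{Introduction}

We study the two standard ways of scoring a partition of a network into communities. \emph{Modularity}~\cite{NG04} is the score optimized by the Louvain and Leiden algorithms~\cite{BGLL08,TWE19}. The \emph{map equation}~\cite{RB08} is the score optimized by Infomap; see~\cite{Survey} for a survey. Neither score prescribes the number of communities or their sizes.

Let $G=(V,E)$ be a simple graph with $m\geq 1$ edges. For $A\subseteq V$, the \emph{volume} $v(A)$ is the sum of the degrees of the vertices in $A$, and the \emph{boundary} $b(A)$ is the number of edges with exactly one end in $A$. For a partition $\cP$ of $V$, put $B(\cP)=\sum_{A\in\cP}b(A)$. The modularity of $\cP$ at \emph{resolution} $\gamma>0$ is
\[
q_\gamma(\cP)=1-\frac{B(\cP)}{2m}-\gamma\sum_{A\in\cP}\frac{v(A)^2}{4m^2}.
\]
The original definition has $\gamma=1$; the parameter was added in~\cite{RB06}. Throughout, $\gamma$ is a fixed rational number. Next, write $\psi(x)=x\ln x$, with $\psi(0)=0$, and put
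\[
M(\cP)=\psi(B(\cP))+\sum_{A\in\cP}\Bigl(\psi\bigl(b(A)+v(A)\bigr)-2\psi\bigl(b(A)\bigr)\Bigr)-\sum_{x\in V}\psi(\deg x).
\]
Then $M(\cP)/(2m\ln 2)$ is the two-level map equation; see for example~\cite{HSWZ18}. It is the number of bits per step needed to describe a random walk, using one codebook for each part and one for moves between parts. We obtain the following decision problems.

\problem{Modularity}{A graph $G$ and a rational number $q$.}{Does $V(G)$ have a partition $\cP$ with $q_\gamma(\cP)\geq q$?}

\problem{Map Equation}{A graph $G$ and an integer $K$.}{Does $V(G)$ have a partition $\cP$ with $M(\cP)\leq K\ln 2$?}

\noindent
Both problems belong to \NP. For the second, note that $e^{M(\cP)}$ is a rational number with polynomially many bits. In {\sc $2$-Modularity}, we require in addition that $\cP$ has at most two parts.

The map equation also has a multilevel version~\cite{RB11}. A \emph{hierarchy} for an edge-weighted graph $G$ is a rooted tree $\cT$ whose leaves are the vertices of $G$. Each edge $e$ of $\cT$ splits the leaves into two sets; let $\beta_e$ be the total weight of the edges of $G$ between them. Put
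\[
M(\cT)=\sum_{u}\Bigl(\psi\Bigl(\sum_{e\ni u}\beta_e\Bigr)-\sum_{e\ni u}\psi(\beta_e)\Bigr),
\]
where $u$ ranges over the inner nodes of $\cT$. Up to the same normalization as before, this is the hierarchical map equation. If all leaves have depth~$2$, it agrees with $M(\cP)$. One may insist, as in~\cite{RB11}, that no node has both a leaf and an inner node as children. Our result holds with or without this convention.

\problem{Hierarchical Map Equation}{A graph $G$ with positive integer edge weights, and an integer $K$.}{Does $G$ have a hierarchy $\cT$ with $M(\cT)\leq K\ln 2$?}

\paragraph{Our Focus.}
A graph is \emph{cubic} if every vertex has degree~$3$, and \emph{subcubic} if every vertex has degree at most~$3$. We ask:

\medskip\noindent
\emph{Is optimizing the map equation \NP-hard? Does either score become easy to optimize when the network is planar, or cubic, or both?}

\paragraph{Motivation.}
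First, these questions concern gaps in the basic theory of the two scores. Brandes et al.~\cite{Br08} proved that {\sc Modularity} and {\sc $2$-Modularity} are \NP-complete, using graphs with large cliques. DasGupta and Desai~\cite{DD13} proved that modularity is hard to approximate on dense regular graphs, and that {\sc $2$-Modularity} is \NP-complete on $d$-regular graphs for every $d\geq 9$. Dinh, Li and Thai~\cite{DLT15} ruled out every constant approximation factor in general graphs. Meeks and Skerman~\cite{MS20} showed that {\sc Modularity} is polynomial-time solvable for bounded treewidth, but {\sf W[1]}-hard when parameterized by pathwidth and feedback vertex number. We know of no published hardness proof for planar graphs or for cubic graphs. Much less is known about the map equation. Hamann et al.~\cite{HSWZ18}, who treat the two scores side by side, cite \NP-hardness for modularity, whereas for the map equation they only report that all algorithms known to them are heuristics. We have not found a hardness proof for the map equation, even for weighted graphs.

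Second, both scores are routinely applied to networks, such as road networks~\cite{RB11}, that have small degrees and are close to planar. Such networks have small separators, and planar graphs of bounded degree have modularity tending to~$1$~\cite{McS18}. One might therefore hope for exact algorithms.

Third, planar subcubic graphs are the deciding case in the general classification theorems for graph classes defined by forbidden topological minors~\cite{RS86}, and subdivided subcubic graphs play the same role for forbidden subgraphs~\cite{Framework}.

\subsection{Our Results}

The \emph{$\ell$-subdivision} $G^\ell$ of a graph $G$ is obtained by placing $\ell$ new vertices on every edge. For $d\geq 3$, let $\mathcal{G}_d$ be the class of
\begin{itemize}
\item $3$-connected bipartite planar cubic graphs, if $d=3$;
\item connected planar $d$-regular graphs, if $d\in\{4,5\}$;
\item connected $d$-regular graphs, if $d\geq 6$.
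\end{itemize}
Recall that no planar graph is $d$-regular for $d\geq 6$.

\begin{restatable}{theorem}{thmMod}\label{t-mod}
For every rational $\gamma>0$ and every $d\geq 3$, {\sc Modularity} is \NP-complete for $\mathcal{G}_d$. For every even $\ell$, it is also \NP-complete for the $\ell$-subdivisions of the graphs in $\mathcal{G}_d$.
\end{restatable}

\begin{restatable}{theorem}{thmMap}\label{t-map}
For every $d\geq 3$, {\sc Map Equation} is \NP-complete for $\mathcal{G}_d$. For every even $\ell$, it is also \NP-complete for the $\ell$-subdivisions of the graphs in $\mathcal{G}_d$.
\end{restatable}

\begin{restatable}{theorem}{thmHier}\label{t-hier}
{\sc Hierarchical Map Equation} is strongly \NP-hard, even for complete graphs with two distinct edge weights.
\end{restatable}

\begin{restatable}{theorem}{thmTwo}\label{t-two}
For every rational $\gamma>0$ and every $d\geq 3$, {\sc $2$-Modularity} is \NP-complete for $d$-regular graphs.
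\end{restatable}

\noindent
These theorems are proved in Sections~\ref{s-mod}--\ref{s-two}, in this order, and all four use the same construction. We have made no attempt to optimize constants.

We start from the problem of partitioning a vertex-weighted planar graph into connected sets of weight~$3$, in the spirit of Dyer and Frieze~\cite{DF85}. The idea of using the convex term of modularity to force parts of equal volume appears in~\cite{Br08,MS20}. To simulate the weights, we replace each vertex by a large grid. Johnson et al.~\cite{JMPPSL24} make a replacement of this kind, with hexagonal grids that no minimum multiway cut enters, to prove that {\sc Edge Multiway Cut} is hard for planar subcubic graphs. Our Lemma~\ref{l-round} is a quantitative version of their argument. We need one because a community can gain from cutting into a grid, as this changes its volume.

The main step is an isoperimetric inequality (Lemma~\ref{l-iso}) that is tight exactly for the intended communities and holds with a margin for all other sets. The margin absorbs the error terms of each score. The map equation is not a sum over the parts, and we handle this by replacing its global term with a tangent. For Theorem~\ref{t-hier}, we add a light complete graph that makes a second level of communities too expensive. For Theorem~\ref{t-two}, we reduce from {\sc Minimum Bisection}, as in~\cite{Br08,DD13}.

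\subsection{Consequences}

The following lemma is due to Meeks and Skerman~\cite{MS20} for {\sc Modularity} with $\gamma=1$. We adapt their algorithm to the other cases in the appendix.

\begin{restatable}{lemma}{lemTw}\label{l-tw}
{\sc Modularity} and {\sc Map Equation} are polynomial-time solvable on every class of graphs of bounded treewidth.
\end{restatable}

\noindent
Graphs of maximum degree at most~$2$ have treewidth at most~$2$, so our degree bound is optimal.

\begin{corollary}
On graphs of maximum degree at most $\Delta$, {\sc Modularity} and {\sc Map Equation} are in {\sf P} for $\Delta\leq 2$ and \NP-complete for $\Delta\geq 3$.
\end{corollary}

\noindent
Let $\cH$ be a set of graphs. A graph is \emph{$\cH$-minor-free} if no member of $\cH$ is a minor of it, and similarly for topological minors and subgraphs. Robertson and Seymour~\cite{RS86} proved that excluding a planar graph as a minor bounds the treewidth. A subcubic graph is a minor of $G$ if and only if it is a topological minor of $G$. Moreover, minors of planar graphs are planar, and topological minors of planar subcubic graphs are planar and subcubic. Together with Theorems~\ref{t-mod} and~\ref{t-map}, these facts give the next result.

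\begin{corollary}
Let $\Pi$ be {\sc Modularity} or {\sc Map Equation}. On $\cH$-minor-free graphs, $\Pi$ is in {\sf P} if some member of $\cH$ is planar. On $\cH$-topological-minor-free graphs, $\Pi$ is in {\sf P} if some member of $\cH$ is planar and subcubic. In all remaining cases of either kind, $\Pi$ is \NP-complete.
\end{corollary}

\noindent
For subgraphs we follow~\cite{Framework}. Let $\mathcal{S}$ be the class of subcubic forests with at most one vertex of degree~$3$ in each component. A member of $\mathcal{S}$ is a minor of $G$ if and only if it is a subgraph of $G$, so excluding it bounds the treewidth. A graph $H\notin\mathcal{S}$ has a cycle, a vertex of degree at least~$4$, or a path between two vertices of degree~$3$. Hence $H$ is not a subgraph of the $\ell$-subdivision of a cubic graph if $\ell\geq|V(H)|$.

\begin{corollary}
Let $\cH$ be finite. On $\cH$-subgraph-free graphs, {\sc Modularity} and {\sc Map Equation} are in {\sf P} if $\cH\cap\mathcal{S}\neq\emptyset$, and \NP-complete if $\cH\cap\mathcal{S}=\emptyset$.
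\end{corollary}

\section{The Proof of Theorem~\ref{t-mod}}\label{s-mod}

We first describe the problem from which we reduce, and then the construction. After that we prove the lemmas that are shared with the later sections.

A \emph{frame} is a $2$-edge-connected planar subcubic graph $F$ of girth at least~$50$, with weights $w\colon V(F)\to\{1,2,3\}$, in which any two vertices of degree~$3$ are at distance at least~$3$. We call the vertices of degree~$3$ \emph{branch vertices}; all other vertices have degree~$2$. A \emph{triple} is a set of vertices of total weight~$3$ that induces a connected subgraph. Note that a triple contains at most one branch vertex. A frame is \emph{solvable} if its vertex set can be partitioned into triples.

\begin{lemma}\label{l-frame}
For every fixed $p\geq 1$, it is \NP-hard to decide whether a frame is solvable, even if its total weight is a multiple of $3p$.
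\end{lemma}

\begin{proof}
We reduce from {\sc Cubic Planar Monotone $1$-in-$3$ SAT}, which is \NP-complete~\cite{MR01}. Here every clause consists of three unnegated variables, every variable occurs three times, and the incidence graph is planar. The question is whether some assignment makes exactly one variable true in each clause.

Take the incidence graph of three disjoint copies of the formula. Give variables weight~$1$ and clauses weight~$2$. Replace each edge by a path, called a \emph{wire}, as follows. At each variable, one wire is \emph{even}: read from the variable, its $50$ inner vertices have weights $2,1,\dots,2,1$. The other two wires are \emph{odd}: their $51$ inner vertices have weights $1,2,1,\dots,2,1$.

Consider a partition into triples. The triple of a clause consists of the clause and the last inner vertex of exactly one wire. The triple of a variable consists of the variable and either the first inner vertex of its even wire, or the first inner vertices of both odd wires. Call the variable true in the first case and false in the second. Every other triple consists of two consecutive inner vertices of a wire. By parity, the last inner vertex of a wire lies in the triple of the clause if and only if the variable is true. Hence each clause has exactly one true variable. Conversely, the same rules turn a satisfying assignment into a partition into triples.

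A cubic bipartite graph has no bridge, so the components $F_1,\dots,F_c$ of our graph are $2$-edge-connected. In each $F_i$, choose a wire, draw $F_i$ with this wire on the outer face, and let $a_i$ and $a_i'$ be its $10$th and $20$th inner vertices. For each $i$ modulo $c$, join $a_i'$ to $a_{i+1}$ by a path with $50$ inner vertices of weight~$3$. Each new vertex has to form a triple by itself, so the answer does not change. The result is a frame, and its weight is divisible by~$3$ because we took three copies. Finally, appending two inner vertices of weights $2,1$ to a wire adds~$3$ to the weight and does not affect the argument. We do this until the weight is divisible by $3p$.
\end{proof}

\paragraph{The construction.}
Fix $d\geq 3$. A \emph{tile} is a $2$-edge-connected simple graph with four vertices of degree $d-1$, called \emph{pins}, in which all other vertices have degree~$d$. We use the following tiles. For $d=3$, take the $4$-cycle. For $d=4$ and $d=5$, take the square antiprism and the snub cube, respectively, and delete two opposite edges of a square face. For $d\geq 6$, delete two disjoint edges from $K_{d+1}$. For $d\geq 4$, these graphs are $2$-edge-connected because a connected $d$-regular vertex-transitive graph is $d$-edge-connected~\cite{GR01}. For $d\leq 5$, the tile can be drawn in the plane with its pins on the outer face. Let $s$ be the number of vertices of the tile.

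Let $F$ be any graph with positive integer vertex weights $w$ and maximum degree at most $\Delta$, where $\Delta\geq 2$. Let $D\geq 3$ be odd and let $L\geq D$. We build a graph $G=G(F,\Delta,D,L)$ in three steps.
\begin{enumerate}
\item For each $x\in V(F)$, take a \emph{cylinder}, the Cartesian product of a cycle on $2\Delta D$ vertices and a path on $w(x)L$ vertices. The copies of the cycle are its \emph{rings} and the copies of the path are its \emph{columns}. The vertices of the first ring in columns $D,2D,\dots,2\deg(x)D$ are its \emph{ports}. As $D$ is odd, the other vertices of the first ring have a perfect matching along the ring. Double the edges of this matching, and those of a perfect matching of the last ring. Now the ports have degree~$3$ and all other vertices have degree~$4$.
\item For each edge $xy$ of $F$, join two consecutive ports of the cylinder of $x$ to two consecutive ports of the cylinder of $y$ by two edges, so that every port is used once. This gives a $4$-regular multigraph.
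\item Replace every vertex by a tile, attaching its four edges to the four pins.
\end{enumerate}
The graph $G$ is simple and $d$-regular. The tiles that come from the cylinder of $x$ form the \emph{block} $Q_x$. It has $2\Delta DLs\,w(x)$ vertices and induces a $2$-edge-connected subgraph. For $U\subseteq V(F)$, put $Q_U=\bigcup_{x\in U}Q_x$. Then $b(Q_U)=2b_F(U)$, where $b_F$ denotes the boundary in $F$.

\begin{lemma}\label{l-class}
If $F$ is a frame, then $G$ can be constructed so that $G\in\mathcal{G}_d$.
\end{lemma}

\begin{proof}
As $F$ is connected, so is $G$. Let $d\leq 5$. Draw the cylinder of $x$ in a small disc around $x$, with its first ring outermost. Draw the two edges for $xy$ alongside $xy$, and insert the tiles so as to respect the cyclic orders. This gives a plane graph.

Let $d=3$. Every face of $G$ is either the inside of a tile or twice as long as a face of the multigraph. Hence $G$ is bipartite. The multigraph is $3$-edge-connected, because the cylinders are $3$-edge-connected and $F$ is $2$-edge-connected. So a cut of $G$ with at most two edges must split a tile, and then it consists of two edges of that tile. One side contains at most two vertices of the tile. Moving them to the other side gives a cut with at most two edges that splits no tile. Both sides remain non-empty, since each pin was on the same side as its neighbour outside the tile. This contradiction shows that $G$ is $3$-edge-connected. As $G$ is cubic, it is $3$-connected.
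\end{proof}

\noindent
The next lemma holds for every $F$. It shows that a set with small boundary is close to a union of blocks, and that any deviation costs at least one edge.

\begin{lemma}\label{l-round}
For every $A\subseteq V(G)$ with $b(A)<D$, there is a set $U\subseteq V(F)$ such that $|A\triangle Q_U|\leq sD^2$, and either $A=Q_U$ or $b(A)\geq b(Q_U)+1$.
\end{lemma}

\begin{proof}
Let $b_x$ be the number of edges of $G[Q_x]$ with exactly one end in $A$. We regard the rings and columns of $Q_x$ as unions of tiles, so that each induces a connected subgraph of $G$. Call a ring or column \emph{mixed} if it meets both $A$ and its complement. At most $b_x<D$ rings and at most $b_x$ columns of $Q_x$ are mixed. Hence some ring and some column are not mixed. Every ring meets every column, so all rings and columns that are not mixed lie on the same side. Put $x$ in $U$ if this side is $A$.

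Let $X_x=Q_x\cap(A\triangle Q_U)$. Each vertex of $X_x$ lies in a mixed ring and in a mixed column. Therefore $|A\triangle Q_U|\leq\sum_x sb_x^2\leq sD^2$.

Let $Y$ be a component of $G[X_x]$. The columns that meet $Y$ are consecutive and mixed, so there are fewer than $D$ of them. At most one of them contains a port. Hence at most one edge joins $Y$ to another block. On the other hand, at least two edges join $Y$ to $Q_x\setminus X_x$, because $G[Q_x]$ is $2$-edge-connected. These edges count towards $b(A)$ but not towards $b(Q_U)$. An edge that counts towards $b(Q_U)$ but not towards $b(A)$ joins some such component $Y$ to another block. So $b(A)-b(Q_U)$ is at least the total number of these components, which is positive unless $A=Q_U$.
\end{proof}

\paragraph{An isoperimetric inequality.}
From now until the end of Section~\ref{s-hier}, $F$ is a frame of total weight $3k$ with $J$ branch vertices, and $G=G(F,3,21,L)$. The closed neighbourhoods of the branch vertices are disjoint, so $J\leq k$. Put $N=378sL$. Then $|Q_x|=w(x)N/3$ and $|V(G)|=kN$. For $A\subseteq V(G)$, define
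\[
t(A)=\frac{|A|}{N}\qquad\text{and}\qquad j(A)=\sum_{x\text{ branch vertex}}\frac{|A\cap Q_x|}{|Q_x|}.
\]
Both functions are additive, and $j(A)\leq 3t(A)$. Over any partition of $V(G)$, they sum to $k$ and $J$, respectively. A \emph{cell} is a set $Q_U$ where $U$ is a triple. A cell $A$ has $t(A)=1$, $j(A)\in\{0,1\}$ and $b(A)=4+2j(A)$.

Let $g(t)=\psi(t)-t$. This function is continuous and convex on $[0,\infty)$, with minimum $g(1)=-1$. Put
\[
\Phi(A)=\frac{b(A)}{4}-\frac{j(A)}{2}+g(t(A)).
\]

\begin{lemma}\label{l-iso}
There is a constant $L_0$ such that the following holds for $L\geq L_0$. If $A$ is a cell, then $\Phi(A)=0$. Every other set $A\subseteq V(G)$ satisfies $\Phi(A)\geq b(A)/400$.
\end{lemma}

\begin{proof}
The statement is immediate for cells and for the empty set. Let $A$ be any other set, and write $b=b(A)$ and $t=t(A)$. We have $\Phi(A)\geq b/4+t\ln t-5t/2$. The expression $t\ln t-5t/2$ is positive for $t\geq 13$, and it is always at least $-e^{3/2}>-4.5$. This proves the inequality if $t\geq 13$ or $b\geq 21$.

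Now let $t<13$ and $b\leq 20$. It suffices to prove that $\Phi(A)\geq 1/20$. Take $U$ from Lemma~\ref{l-round}. Then $|t-t(Q_U)|\leq 2/L$ and $|j(A)-j(Q_U)|\leq 6/L$. As $g$ is uniformly continuous on $[0,14]$, we can choose $L_0\geq 21$ so that the values of $g(t(\cdot))-j(\cdot)/2$ at $A$ and at $Q_U$ differ by at most $1/5$.

We have $w(U)=3t(Q_U)<40$, so $F[U]$ is a forest. Suppose it has $c$ components. All degrees in $F$ are $2$ or $3$, and $U$ contains $j(Q_U)$ branch vertices. Hence $b_F(U)=2c+j(Q_U)$, and so
\[
\Phi(Q_U)=c+g(w(U)/3)\geq 0.
\]
If $A\neq Q_U$, then $b\geq b(Q_U)+1$ and thus $\Phi(A)\geq \Phi(Q_U)+1/4-1/5\geq 1/20$. If $A=Q_U$, then $U$ is non-empty and is not a triple. So either $c\geq 2$, or $c=1$ and $w(U)\neq 3$. By convexity,
\[
\Phi(A)\geq\min\{1,\;1+g(2/3),\;1+g(4/3)\}>1/20,
\]
since $1+g(2/3)>0.063$ and $1+g(4/3)>0.0502$.
\end{proof}

\paragraph{From the inequality to a gap.}
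Fix an even $\ell\geq 0$ and put $W=(\ell+1)dN$. For $A\subseteq V(G^\ell)$, we measure $b(A)$ and $v(A)$ in $G^\ell$, and we write $\tau(A)=v(A)/W$. The \emph{trace} of $A$ is $A^\circ=A\cap V(G)$. We measure its boundary in $G$ and denote it by $b^\circ(A)$. Then
\begin{equation}\label{e-trace}
b^\circ(A)\leq b(A),\qquad t(A^\circ)\leq(\ell+1)\tau(A),\qquad |\tau(A)-t(A^\circ)|\leq b(A)/N.
\end{equation}
The first two inequalities are clear. For the third, compare the contributions of a subdivided edge to $v(A)$ and to $(\ell+1)d|A^\circ|$. They are equal if the path contains no boundary edge of $A$, and otherwise they differ by at most $2(\ell+1)$.

A partition of $F$ into triples gives a partition of $G$ into cells. We extend it to $G^\ell$ by putting each subdividing vertex in the part of the nearer end of its path. We call the result a \emph{canonical partition}. It has $k$ parts, all with $\tau=1$. Of these, $J$ have boundary~$6$ and the others have boundary~$4$.

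\begin{lemma}\label{l-gap}
Fix $\theta\geq 2$ and let $\eps=1/(9000(\ell+1)\theta)$. Suppose that $k\geq\theta$ and that $L$ exceeds a suitable constant depending on $\ell$ and $\theta$. Let $f$ be a real function on the non-empty subsets of $V(G^\ell)$. Assume that every such set $A$ satisfies at least one of
\begin{itemize}
\item[(a)] $\tau(A)<\theta$ and $f(A)\geq b(A)/4+g(\tau(A))-\eps\, b(A)$;
\item[(b)] $f(A)\geq 2(\ell+1)\tau(A)+1/100$.
\end{itemize}
Assume also that there are numbers $f_0,f_1$ with $|f_i-i/2|\leq\eps$ such that
\begin{itemize}
\item[(c)] if $A^\circ$ is a cell, $j(A^\circ)=i$ and $b(A)=4+2i$, then $f(A)\geq f_i$, with equality if $\tau(A)=1$.
\end{itemize}
Put $f^*=(k-J)f_0+Jf_1$. If $F$ is solvable, then a canonical partition $\cP$ has $\sum_{A\in\cP}f(A)=f^*$. If $F$ is not solvable, then every partition $\cP$ has $\sum_{A\in\cP}f(A)\geq f^*+1/1000$.
\end{lemma}

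\begin{proof}
The first statement follows from~(c). For the second, put
\[
h(A)=f(A)-f_0\,t(A^\circ)-(f_1-f_0)\,j(A^\circ).
\]
Then $\sum_{A\in\cP}h(A)=\sum_{A\in\cP}f(A)-f^*$. As $F$ is not solvable, the trace of some part is not a cell. So it suffices to show that $h(A)\geq 0$ for every $A$, and that $h(A)\geq 1/1000$ if $A^\circ$ is not a cell. Since $j\leq 3t$, we have
\[
h(A)\geq f(A)-j(A^\circ)/2-7\eps\,t(A^\circ)\geq f(A)-2t(A^\circ).
\]
If (b) holds, then $h(A)\geq 1/100$ by~\eqref{e-trace}.

Suppose that (a) holds, and write $b=b(A)$ and $b^\circ=b^\circ(A)$. As $\tau(A)<k$ and $G^\ell$ is connected, $b\geq 1$. Both $\tau(A)$ and $t(A^\circ)$ lie in $[0,(\ell+1)\theta]$. For large $L$, the function $g$ varies by at most $\eps$ on every subinterval of length $1/N$. Hence $|g(\tau(A))-g(t(A^\circ))|\leq\eps b$ by~\eqref{e-trace}. It follows that
\[
h(A)\geq\Phi(A^\circ)+\frac{b-b^\circ}{4}-2\eps b-7\eps(\ell+1)\theta
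\geq\Phi(A^\circ)+\frac{b-b^\circ}{4}-\frac{b}{1000}.
\]
If $A^\circ$ is not a cell, then Lemma~\ref{l-iso} gives $h(A)\geq b/400-b/1000\geq 1/1000$. If $A^\circ$ is a cell and $b>b^\circ$, then $b^\circ\leq 6$ gives $b-b^\circ\geq b/7$, so $h(A)>0$. If $A^\circ$ is a cell and $b=b^\circ$, then $h(A)\geq 0$ by~(c).
\end{proof}

\thmMod*

\begin{proof}
Let $\ell\geq 0$ be even and put $\theta=2\ell+5$. We choose $L$ so that $\gamma W=4k$, that is,
\[
L=\frac{4k}{378\gamma(\ell+1)ds}.
\]
By Lemma~\ref{l-frame}, we may assume that $k$ is a multiple of any fixed integer. So we may assume that $L$ is an integer and that $k$ and $L$ are large enough for Lemma~\ref{l-gap}. The graph $G^\ell$ has $O(k^2)$ vertices and $m=kW/2$ edges, and $G\in\mathcal{G}_d$ by Lemma~\ref{l-class}. For every partition $\cP$ of $V(G^\ell)$,
\[
\frac m2\bigl(1-q_\gamma(\cP)\bigr)=\sum_{A\in\cP}\Bigl(\frac{b(A)}4+\tau(A)^2\Bigr)=2k+\sum_{A\in\cP}f(A),
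\]
where $f(A)=b(A)/4+\tau(A)^2-2\tau(A)$.

From $\ln\tau\leq\tau-1$ we get $g(\tau)\leq\tau^2-2\tau$. So (a) holds if $\tau(A)<\theta$. If $\tau(A)\geq\theta$, then $f(A)\geq(2\ell+3)\tau(A)$, which gives~(b). If $b(A)=4+2i$, then $f(A)=i/2+(\tau(A)-1)^2$, which gives (c) with $f_i=i/2$. Thus $f^*=J/2$. By Lemma~\ref{l-gap}, $F$ is solvable if and only if $G^\ell$ has a partition of modularity at least $1-(4k+J)/m$.
\end{proof}

\section{The Proof of Theorem~\ref{t-map}}\label{s-map}

In this section and the next, asymptotic notation refers to $k\to\infty$, with $d$ and $\ell$ fixed. All estimates are uniform in the frame $F$ and the set $A$. By Lemma~\ref{l-frame}, we may assume that $k$ exceeds any given constant. We will use the tangent inequality
\begin{equation}\label{e-tangent}
\psi(B)\geq(1+\ln B_0)B-B_0\qquad(B\geq 0,\ B_0>0),
\end{equation}
which holds with equality for $B=B_0$.

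\thmMap*

\begin{proof}
Let $\ell\geq 0$ be even and put $\theta=e^{2\ell+4}$. Let $B_0=4k+2J$, which is the value of $B$ for a canonical partition, and let $\Lambda=1+\ln B_0=\ln k+O(1)$. Choose $L$ so that $W=4\Lambda+O(1)$. Put
\[
\sigma=\frac{\psi(W+6)-\psi(W+4)}{2}=1+\ln W+O(1/W).
\]
For a non-empty set $A\subseteq V(G^\ell)$, we abbreviate $b(A)$, $v(A)$ and $\tau(A)$ to $b$, $v$ and $\tau$, and define
\[
f(A)=\frac{\Lambda b+\psi(b+v)-2\psi(b)-\sigma v}{W}.
\]
By~\eqref{e-tangent}, every partition $\cP$ satisfies
\begin{equation}\label{e-map}
M(\cP)\geq C+W\sum_{A\in\cP}f(A),
\end{equation}
where $C=2m\sigma-B_0-\sum_x\psi(\deg x)$ does not depend on $\cP$. Equality holds for a canonical partition. We now verify the conditions of Lemma~\ref{l-gap}.

\begin{claim}\label{c-small}
If $\tau<\theta$, then $f(A)=b/4+g(\tau)+o(1)\,b$. In particular, (a) holds.
\end{claim}

\begin{proof}
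We have $1\leq b\leq v<\theta W$. Hence $\psi(b+v)-\psi(v)$ and $\psi(b)$ are both $O(b\ln W)$. Moreover, $\psi(v)-\sigma v=Wg(\tau)+O(1)$ and $\Lambda/W=1/4+o(1)$.
\end{proof}

\begin{claim}
If $\tau\geq\theta$, then (b) holds.
\end{claim}

\begin{proof}
We have $\psi(b+v)\geq\psi(b)+\psi(v)$. The function $u\mapsto\Lambda u-\psi(u)$ is concave, so its minimum on $[0,v]$ is attained at an end. As $0\leq b\leq v$, we obtain
\[
\Lambda b+\psi(b+v)-2\psi(b)\geq v\min\{\ln v,\Lambda\}.
\]
Therefore $f(A)\geq\tau\bigl(\min\{\ln\tau,\Lambda-\ln W\}-1-o(1)\bigr)\geq\tau(2\ell+3-o(1))$.
\end{proof}

For (c), let $f_i$ be the value of the formula for $f$ at $b=4+2i$ and $v=W$. The estimate in Claim~\ref{c-small} gives $f_i=i/2+o(1)$. For fixed $b$, the quantity $Wf(A)$ differs by a constant from $\psi(u)-\sigma u$, where $u=b+v$. The number $u$ is even, because $v-b$ is twice the number of edges inside $A$. The convex function $\psi(u)-\sigma u$ takes equal values at the consecutive even integers $W+4$ and $W+6$. So both of them minimize it over the even integers. This proves~(c).

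Let $M^*=C+Wf^*$. By Lemma~\ref{l-gap} and~\eqref{e-map}, some partition has $M(\cP)=M^*$ if $F$ is solvable, and otherwise every partition has $M(\cP)\geq M^*+W/1000>M^*+\ln 2$. Note that $M^*$ is the value of the formula for $M$ for $k$ parts of volume $W$, of which $J$ have boundary~$6$ and the others have boundary~$4$. Hence $e^{M^*}$ is a rational number that we can compute in polynomial time. Let $K$ be the least integer with $2^K\geq e^{M^*}$. Then $(G^\ell,K)$ is a yes-instance if and only if $F$ is solvable.
\end{proof}

\begin{remark}
The same graphs, with $\ell=0$, show that computing the two-dimensional structural entropy of Li and Pan~\cite{LP16} is \NP-hard for $\mathcal{G}_d$. Up to scaling and an additive constant, this is the minimum over all partitions of $\sum_A\bigl(\psi(v)+b\ln(2m/v)\bigr)$. Take $f(A)=g(\tau)+b\ln(2m/v)/W$. If $\tau<\theta$, then $\ln(2m/v)=\Lambda+O(\ln\Lambda)$, so the estimate of Claim~\ref{c-small} holds. This gives (a) and (c). If $\tau\geq\theta$, then $f(A)\geq g(\tau)\geq 3\tau$, which gives~(b).
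\end{remark}

\section{The Proof of Theorem~\ref{t-hier}}\label{s-hier}

We add a small weight to every pair of vertices. This charges each vertex a fixed amount for every level of the hierarchy. We choose the amount so that one level of communities is worth paying for, but two are not.

\thmHier*

\begin{proof}
Let $d=3$, $\ell=0$ and $\theta=e^4$, and write $\lambda=\ln k$. Choose $L$ so that $W=3N=4\lambda+O(1)$, and choose an integer $\rho=2\lambda+O(1)$. Let $n=kN$. Let $G^+$ be the complete graph on $V(G)$ in which the edges of $G$ have weight $1+\rho/n$ and all other edges have weight $\rho/n$. We make the weights integral at the end.

Every vertex of $G^+$ has weighted degree $z=3+\rho-\rho/n$. For a set $A$ of $a$ vertices, the edges leaving $A$ have total weight
\[
\beta(A)=b(A)+\rho a(1-a/n),
\]
where $b(A)$ still denotes the boundary in $G$.

The value $M(\cT)$ does not depend on which inner node is the root. Call an edge of $\cT$ \emph{inner} if it joins two inner nodes. Call $\cT$ \emph{reduced} if contracting any inner edge increases $M(\cT)$. Every hierarchy can be made reduced without increasing its value.

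\begin{claim}\label{c-star}
A reduced hierarchy has an inner node that is incident with all inner edges. Every other inner node is adjacent to at least two and at most $k^{0.2}$ leaves.
\end{claim}

\begin{proof}
Let $e$ be an inner edge and write $\beta=\beta_e$. Let $A$ be the set of leaves on one side of $e$, where $a=|A|=\alpha n$ and $\alpha\leq 1/2$. Let $x$ be the sum of $\beta_{e'}$ over the other edges $e'$ at the end of $e$ on this side. Let $y$ be the corresponding sum at the other end. Contracting $e$ changes $M(\cT)$ by
\[
\delta=\psi(x+y)-\psi(x+\beta)-\psi(y+\beta)+2\psi(\beta)>0.
\]
If $A$ were empty, we would have $x=\beta=0$ and $\delta=0$. So $A\neq\emptyset$. The edges $e'$ at each end of $e$ partition the leaves on that side. Hence $\beta\leq x\leq za$ and $\beta\leq y\leq z(n-a)$. Writing $r=y/\beta\geq 1$, we obtain
\[
0<\delta=\int_\beta^x\ln\frac{u+y}{u+\beta}\,du-2\beta\ln 2\leq(x-\beta)\ln r-2\beta\ln 2.
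\]
In particular $x>\beta$, so $a\geq 2$. Put $\eta=3/\rho$. As $\beta\geq\rho a(1-\alpha)$ and $z\leq(1+\eta)\rho$, we have $x/\beta\leq(1+\eta)/(1-\alpha)$ and $r\leq(1+\eta)/\alpha$. Therefore
\begin{equation}\label{e-level}
2\ln 2<\frac{\alpha+\eta}{1-\alpha}\,\ln r.
\end{equation}

Now $\frac{\alpha}{1-\alpha}\ln r\leq 2\alpha\ln(1/\alpha)+\eta<1$, since $\alpha\ln(1/\alpha)<0.37$. So~\eqref{e-level} gives $2\eta\ln r>2\ln 2-1$, and thus $r\to\infty$. As $\alpha\leq 2/r$, both $\alpha$ and $\alpha\ln r$ are $o(1)$. Applying~\eqref{e-level} again, we find
\[
\ln r\geq(2\ln 2-o(1))\,\frac{\rho}{3}=\Bigl(\frac43\ln 2-o(1)\Bigr)\lambda\geq 0.9\lambda.
\]
It follows that $y\geq r\geq k^{0.9}$ and $a\leq 2n/k^{0.9}\leq k^{0.2}$.

Call an inner node $u$ \emph{heavy} if $\sum_{e'\ni u}\beta_{e'}\geq k^{0.9}$. The end of $e$ away from $A$ is heavy. No inner node on the side of $A$ is heavy, as its sum is at most $2za<k^{0.9}$. This holds for every inner edge $e$. So no inner edge separates two heavy nodes, and every inner edge has a heavy end. Hence, if there is an inner edge, then there is exactly one heavy node and it is incident with all inner edges. The claim follows.
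\end{proof}

Root a reduced hierarchy $\cT$ at the node given by Claim~\ref{c-star}. The children of the root define a partition $\cP$ of $V(G)$ into parts of size at most $k^{0.2}$. Its singletons are exactly the leaves adjacent to the root. Put $c(A)=0$ if $a=1$, and $c(A)=\psi(\beta(A)+za)-2\psi(\beta(A))$ if $a\geq 2$. Then
\[
M(\cT)=\psi\Bigl(\sum_{A\in\cP}\beta(A)\Bigr)+\sum_{A\in\cP}c(A)-n\psi(z).
\]
For a canonical partition, $\sum_A\beta(A)$ equals $B_0=4k+2J+\rho(n-N)$. Put
\[
\Lambda=1+\ln B_0=\lambda+O(\ln\lambda),\qquad \kappa=\psi(2\rho+3)-2\psi(\rho)=(4\ln 2+o(1))\lambda.
\]
For $a\leq k^{0.2}$, define
\[
f(A)=\frac{\Lambda\beta(A)+c(A)-a(\Lambda\rho+\kappa+3+3\ln N)}{3N}.
\]
Larger sets do not occur in $\cP$, and for them we simply put $f(A)=3\tau(A)$. By~\eqref{e-tangent},
\begin{equation}\label{e-hier}
M(\cT)\geq C+3N\sum_{A\in\cP}f(A)
\end{equation}
for a number $C$ that does not depend on $\cT$. Equality holds for the depth-$2$ hierarchy of a canonical partition.

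\begin{claim}
The function $f$ satisfies the conditions of Lemma~\ref{l-gap}.
\end{claim}

\begin{proof}
Write $b=b(A)$ and $\tau=\tau(A)=a/N$. If $a>k^{0.2}$, then (b) is clear. If $a=1$, then $\beta(A)=z$, so
\[
f(A)=\frac{3-4\ln 2}{4}+o(1)>0.05.
\]
As $\tau=o(1)$, again (b) holds.

Let $2\leq a\leq k^{0.2}$. The terms $\rho a^2/n$ in $\beta(A)$ and $\rho a/n$ in $za$ are $O(k^{-0.5})$. Omitting them changes $\Lambda\beta(A)+c(A)$ by $o(1)$. Thus $\Lambda\beta(A)+c(A)=\Lambda\rho a+\Gamma(b)+o(1)$, where
\[
\Gamma(u)=\Lambda u+\psi\bigl((2\rho+3)a+u\bigr)-2\psi(\rho a+u).
\]
Since $\Gamma(0)=\kappa a+3a\ln a$, we get
\[
f(A)=g(\tau)+\frac{\Gamma(b)-\Gamma(0)+o(1)}{3N}.
\]
For $0\leq u\leq b\leq 3a$, we have
\[
\Gamma'(u)=\Lambda-1+\ln\bigl((2\rho+3)a+u\bigr)-2\ln(\rho a+u).
\]
This is positive, because $\rho a+u\leq k^{0.3}$. So if $\tau\geq\theta$, then $f(A)\geq g(\tau)-o(1)\geq 3\tau-o(1)$, and (b) holds. If $\tau<\theta$, then $a=O(\lambda)$, so $\Gamma'(u)=\lambda+O(\ln\lambda)$. Hence $f(A)=b/4+g(\tau)+o(1)\,b$, and (a) holds. This estimate also gives~(c), since $\ell=0$ and $f(A)$ depends only on $a$ and $b$.
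\end{proof}

Let $M^*=C+3Nf^*$. By Lemma~\ref{l-gap} and~\eqref{e-hier}, some hierarchy with all leaves at depth~$2$ has value $M^*$ if $F$ is solvable. Otherwise every hierarchy has value at least $M^*+3N/1000$. Finally, multiply all weights by $n$. This multiplies every value $M(\cT)$ by $n$ and gives the polynomially bounded integer weights $\rho$ and $n+\rho$. As in Section~\ref{s-map}, we can compute the least integer $K$ with $2^K\geq e^{nM^*}$, and this threshold separates the two cases.
\end{proof}

\section{The Proof of Theorem~\ref{t-two}}\label{s-two}

This proof uses only the construction and Lemma~\ref{l-round}.

\thmTwo*

\begin{proof}
An instance of {\sc Minimum Bisection} consists of a graph $F$ with an even number $h$ of vertices and an integer $K$ with $1\leq K\leq|E(F)|$. The question is whether some set $U$ of $h/2$ vertices has $b_F(U)\leq K$. This problem is \NP-complete~\cite{GJS76,BCLS87}.

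Give all vertices of $F$ weight~$1$. Let $G=G(F,h,D,L)$, where $D=2K+1$ and $L=\max\{D,\lceil 1/\gamma\rceil\}$. Each block has $n_0=2hDLs\geq 2sD^2$ vertices, and $G$ has $n=hn_0$ vertices and $m=dn/2$ edges. As $G$ is $d$-regular, the partition into $A$ and its complement has modularity at least $1-\gamma/2-2K/m$ if and only if
\begin{equation}\label{e-two}
b(A)+\frac{\gamma d}{n}\Bigl(|A|-\frac n2\Bigr)^2\leq 2K.
\end{equation}
If $U$ is a solution for $(F,K)$, then $A=Q_U$ satisfies~\eqref{e-two}.

Conversely, let $A$ satisfy~\eqref{e-two}. Then $b(A)<D$, so Lemma~\ref{l-round} gives a set $U$ with $2b_F(U)\leq b(A)\leq 2K$ and $|A\triangle Q_U|\leq n_0/2$. If $|U|\neq h/2$, then $|A|$ differs from $n/2$ by at least $n_0/2$. The second term of~\eqref{e-two} is then at least $\gamma dn_0/(4h)=\gamma LdsD/2>2K$, a contradiction. Hence $U$ is a solution for $(F,K)$.
\end{proof}

\section{Conclusions}

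We have shown that optimizing modularity and optimizing the two-level map equation are \NP-complete for planar cubic graphs. This determines the complexity of both problems under every degree bound, every set of forbidden minors or topological minors, and every finite set of forbidden subgraphs. We have also shown that the hierarchical map equation is \NP-hard to minimize. That proof needs weighted complete graphs, since it works by suppressing the deep hierarchies that arise in networks with small separators. This leaves the following question.

\begin{open}
What is the complexity of {\sc Hierarchical Map Equation} for unweighted planar graphs?
\end{open}

\appendix

\section{The Proof of Lemma~\ref{l-tw}}

The algorithm below is that of Meeks and Skerman~\cite{MS20}, with one additional counter.

\lemTw*

\begin{proof}
We first show that some optimal partition has connected parts. Suppose that a part splits into sets $A_1$ and $A_2$ with no edges between them, and write $b_i=b(A_i)$ and $v_i=v(A_i)$. Separating these sets does not change $B$, and it does not decrease $q_\gamma$. The function $R(x,y)=\psi(x+y)-\psi(x)-\psi(y)$ is non-decreasing in each argument and satisfies $R(2x,2y)=2R(x,y)$. The value of $M$ changes by $2R(b_1,b_2)-R(b_1+v_1,b_2+v_2)$. This is at most~$0$, because $b_i\leq v_i$.

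Each score is the sum of a function of $B$ and of terms that depend only on the boundary and volume of a single part. We optimize the sum of these terms for each value of $B$ by dynamic programming. Compute a nice tree decomposition of bounded width~\cite{Bo96} with an empty root bag, in which every edge is introduced exactly once. A state at a node consists of
\begin{itemize}
\item a partition of the bag;
\item for each class, the volume of the forgotten vertices of its part, and the number of edges introduced so far inside its part;
\item the sum of the boundaries of the completed parts.
\end{itemize}
There are polynomially many states. For each of them we store the best total of the terms of the completed parts.

An introduced vertex joins a class or starts a new one. An introduced edge increments the edge count of a class if both its ends lie in that class. A forgotten vertex adds its degree to the volume of its class. If it was the last vertex of its class, then the part is completed. Its boundary is its volume minus twice its edge count, so we can add its term and update the sum of the boundaries. At a join node, we combine states with the same partition of the bag by adding all counters and the stored values.

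Every run of this procedure describes a partition and evaluates it correctly. Every partition into connected parts is described by some run, since the bags that meet a connected set form a subtree. At the root we add the function of $B$ and take the best state. For the map equation we store the exponentials of the values. These are rational numbers with polynomially many bits, so all comparisons are exact.
\end{proof}

\end{document}
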